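\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\ov}{\overline}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title[Subcritical Liouville theorem on the Heisenberg group]
{A short proof of the subcritical Liouville theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Ma and Ou for the subcritical
semilinear equation on the Heisenberg group, and of their integral and pointwise
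estimates. We treat the equation as a critical one in the real dimension
$N=2/(q-1)$. The Jerison--Lee identity then keeps its critical form, up to one
explicit term, and the Liouville theorem follows from a pointwise inequality and a
single integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in the Heisenberg group $\HH$, $n\ge1$. We consider smooth
nonnegative solutions of
\begin{equation}\label{eq}
  -\triangle_{\HH}u=2n^2u^q\quad\text{in }\Omega ,
\end{equation}
where $\triangle_{\HH}u=u_{\alpha\ba}+u_{\ba\alpha}$ is the sub-Laplacian. Write
$Q=2n+2$ for the homogeneous dimension and $q^*=\frac{Q+2}{Q-2}=1+\frac2n$ for the
critical exponent. Throughout, $C$ and $c$ denote positive constants that depend only
on $n$ and $q$. Our aim is a simple proof of the following two theorems of Ma and Ou
\cite{MO}.

\begin{theorem}\label{Thm1}
If $1<q<q^*$ and $\Omega=\HH$, then $u\equiv0$ is the only nonnegative solution of
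\eqref{eq}.
\end{theorem}

\begin{theorem}\label{Thm2}
If $1<q<q^*$ and $u$ is a positive solution of \eqref{eq} in
$B_1(0)\setminus\{0\}$, then
\[
  u(\xi)\le C|\xi|^{-\frac{2}{q-1}}\quad\text{for }0<|\xi|\le\tfrac12 .
\]
\end{theorem}

Both come from an integral estimate.

\begin{theorem}\label{Thm3}
If $1<q<q^*$, $u$ is a positive solution of \eqref{eq}, and
$B_{2r}(\xi_0)\subset\Omega$, then
\begin{equation}\label{est}
  \int_{B_r(\xi_0)}u^{2q}\le C\,r^{Q-\frac{4q}{q-1}} .
\end{equation}
\end{theorem}

Since $0<3q-q^*<2q$, H\"older's inequality shows that \eqref{est} contains the
estimate for $\int u^{3q-q^*}$ in \cite[Theorem 1.3]{MO}.

Theorem \ref{Thm1} is an immediate consequence. By Bony's strong maximum principle
\cite{Bony}, a nonnegative function with $\triangle_{\HH}u\le0$ in $\HH$ is either
identically zero or positive. The second case is impossible, because
$\frac{4q}{q-1}>2n+4>Q$ and so the right side of \eqref{est} tends to $0$ as
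$r\to\infty$.

For $q=q^*$, \eqref{eq} is the CR Yamabe equation, which does have positive entire
solutions. Jerison and Lee \cite{JL} classified those of finite energy, using
divergence identities in the spirit of Obata \cite{Ob} that they found by computer.
For the weakening and removal of the energy hypothesis, see \cite{CLMR,FV,Li} and the
references in \cite{Li}. Below the critical exponent, Theorem \ref{Thm1} was proved by
Birindelli, Capuzzo Dolcetta and Cutr\`{\i} \cite{BCC} for $q\le\frac{Q}{Q-2}$, by
Birindelli and Prajapat \cite{BP} for cylindrical solutions, and by Xu \cite{Xu} for
$n>1$ and $q$ not too close to $q^*$. Ma and Ou \cite{MO} reached the full range by
generalizing one of the Jerison--Lee identities. Later Ma, Ou and Wu \cite{MOW}
derived a many-parameter family of identities on CR manifolds, and noted that it gives
another proof. Moving planes for the associated integral equation are studied in
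\cite{PV}.

The Euclidean counterpart of Theorem \ref{Thm1} is due to Gidas and Spruck \cite{GS},
whose integral method was simplified by Bidaut-V\'eron and V\'eron \cite{BVV}. In that
setting it is a familiar device to regard an exponent as the critical one for a larger,
possibly fractional, dimension. The idea goes back to Bakry and \'Emery \cite{BE}; see
also Dolbeault, Esteban and Loss \cite{DEL}.

Our observation is that this device fits the Jerison--Lee identity exactly. In
\cite{MO} the unknown is $\frac1n\log u$, as in the critical case. The identity then
acquires terms that are linear in the Jerison--Lee tensors and have no sign. These are
absorbed by completing squares with a tuned parameter, and the cut-off errors are
handled by two further integral lemmas and repeated use of Young's inequality. We work
instead with $\frac1N\log u$, where $q=1+\frac2N$, and we do not remove the trace of
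the mixed Hessian. With this choice \emph{all the linear terms cancel}, and the
identity can be verified in about a page, for all $n$ and $q$ at once. A small
correction of the vector field then makes its divergence dominate a power of its
length, so that no auxiliary integral estimate is needed.

The method thus remains that of Obata and Jerison--Lee. For $N=n$, the tensors and the
vector field of Section \ref{s2} are those of \cite{JL}. The use of the function $g$,
and the plan of computing the divergences of the three tensors one at a time, follow
\cite{MO,MOW}. No identity or estimate from these papers is assumed.

Section \ref{s2} contains the notation and the identity. Theorem \ref{Thm3}, and with
it Theorem \ref{Thm1}, is proved in Section \ref{s3}. Section \ref{s4} derives
Theorem \ref{Thm2} by a standard argument.

\section{The Jerison--Lee identity in a real dimension}\label{s2}

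The group $\HH$ is $\mathbb C^n\times\mathbb R$ with the law
$(z,t)\circ(z',t')=(z+z',\,t+t'+2\im z^\alpha\ov{z'^\alpha})$. Repeated indices are
summed from $1$ to $n$. We use the gauge $|(z,t)|=(|z|^4+t^2)^{1/4}$ and the balls
$B_r(\xi)=\{\zeta:|\xi^{-1}\circ\zeta|<r\}$, whose Lebesgue measure is a constant
times $r^Q$. The left-invariant fields
\[
  Z_\alpha=\frac{\partial}{\partial z^\alpha}+i\bar z^\alpha\frac{\partial}{\partial t},
  \qquad Z_{\ba}=\ov{Z_\alpha},\qquad \partial_t
\]
are divergence free, and their only nonzero commutators are
\begin{equation}\label{comm}
  [Z_{\bb},Z_\alpha]=2i\delta_{\alpha\beta}\,\partial_t .
\end{equation}
Derivatives are written as subscripts: $f_\alpha=Z_\alpha f$,
$f_{\alpha\bb}=Z_{\bb}Z_\alpha f$, $f_0=\partial_tf$. For tensors they follow a comma.
We put $\partial f=(f_\alpha)$ and $\langle Y,Y'\rangle=Y_\alpha\ov{Y'_\alpha}$.

Let $q>1$ and let $u>0$ solve \eqref{eq}. Set
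\[
  N=\frac{2}{q-1},\qquad \ep=N-n,\qquad e^{f}=\frac nN\,u^{1/N},
\]
so that $q<q^*$ means exactly $\ep>0$. Set also
\[
  a=|\partial f|^2+e^{2f},\qquad b=f_0,\qquad g=a-ib .
\]
Equation \eqref{eq} says that $\re f_{\alpha\ba}=-Na$. Together with \eqref{comm},
this gives
\begin{equation}\label{eqf}
  f_{\alpha\ba}=-Na+inb .
\end{equation}
Define
\begin{gather*}
  D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad
  E_{\alpha\bb}=f_{\alpha\bb}+g\delta_{\alpha\beta},\\
  D_\alpha=D_{\alpha\beta}f_{\bb},\qquad E_\alpha=E_{\alpha\bb}f_\beta,\qquad
  G_\alpha=ib_\alpha+gf_\alpha .
\end{gather*}
The letters $D,E,G$ without indices stand for the three vectors, and
$|D_{\alpha\beta}|^2$, $|E_{\alpha\bb}|^2$ are the squared Hilbert--Schmidt norms of
the two matrices. By \eqref{comm}, $D_{\alpha\beta}$ is symmetric and
$E_{\alpha\bb}=f_{\bb\alpha}+\bar g\delta_{\alpha\beta}$ is Hermitian. By \eqref{eqf},
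$E_{\alpha\ba}=-\ep a$. We abbreviate
\[
  \lambda=\langle D,\partial f\rangle,\qquad
  \mu=\langle E,\partial f\rangle\in\mathbb R,\qquad
  \nu=\langle G,\partial f\rangle .
\]

From the definitions,
\begin{align*}
  a_\alpha&=(D_\alpha+2|\partial f|^2f_\alpha)+(E_\alpha-\bar gf_\alpha)+2e^{2f}f_\alpha
           =D_\alpha+E_\alpha+gf_\alpha,\\
  ib_\alpha&=G_\alpha-gf_\alpha .
\end{align*}
Conjugating these, and using $a_0=2\re(b_\alpha f_{\ba})+2e^{2f}b$, we get
\begin{equation}\label{grad}
  a_{\ba}=\ov{D_\alpha}+\ov{E_\alpha}+\bar gf_{\ba},\qquad
  ib_{\ba}=-\ov{G_\alpha}+\bar gf_{\ba},\qquad
  a_0=2\im\nu+2ab .
\end{equation}
Finally, for a vector $Y=(Y_\alpha)$ we use the weighted divergence
\[
  \Div Y=e^{-2(N-1)f}Z_{\ba}\big(e^{2(N-1)f}Y_\alpha\big)
        =Y_{\alpha,\ba}+2(N-1)\langle Y,\partial f\rangle .
\]
It satisfies $\Div(\phi Y)=\phi\Div Y+\phi_{\ba}Y_\alpha$.

\begin{proposition}\label{Pro}
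The vector $W=a(D+E)+ib(2E-2D-3G)$ satisfies
\begin{equation}\label{id}
\begin{split}
  \re\Div W={}&a\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)
     +|D+E|^2+3|G|^2+2\re\langle D-E,G\rangle\\
   &+\ep\big[a^3+(4|\partial f|^2-a)b^2\big].
\end{split}
\end{equation}
\end{proposition}

\begin{remark}
For $\ep=0$ this is a rearrangement of \cite[(4.2)]{JL}. For $\ep\neq0$ the only new
term is the last one, and it does not involve $D$, $E$ or $G$. Compare
\cite[Proposition 2.1]{MO}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Pro}]
We first compute the divergences of $D$, $E$ and $G$. By \eqref{comm},
$f_{\alpha\beta\ba}=(f_{\alpha\ba})_\beta+2ib_\beta$ and
$f_{\alpha\bb\ba}=(f_{\alpha\ba})_{\bb}$. Also $f_\alpha f_{\beta\ba}=E_\beta-gf_\beta$.
Hence \eqref{eqf} and the formulas for the derivatives of $a$ and $b$ give
\begin{align*}
  D_{\alpha\beta,\ba}
   &=-Na_\beta+(n+2)ib_\beta+2(Na-inb)f_\beta-2(E_\beta-gf_\beta)\\
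   &=-ND_\beta-(N+2)E_\beta+(n+2)G_\beta+\ep\bar gf_\beta,\\[2pt]
  E_{\alpha\bb,\ba}
   &=-(N-1)a_{\bb}+(n-1)ib_{\bb}\\
   &=-(N-1)\big(\ov{D_\beta}+\ov{E_\beta}\big)-(n-1)\ov{G_\beta}-\ep\bar gf_{\bb}.
\end{align*}
Contract these with $f_{\bb}$ and $f_\beta$ respectively. Add the terms
\[
  D_{\alpha\beta}f_{\bb\ba}=|D_{\alpha\beta}|^2+2\lambda,\qquad
  E_{\alpha\bb}f_{\beta\ba}=|E_{\alpha\bb}|^2+\ep ag ,
\]
and the terms $2(N-1)\lambda$, $2(N-1)\mu$ that come from the weight. The result is
\begin{align}
  \Div D&=|D_{\alpha\beta}|^2+N\lambda-(N+2)\mu+(n+2)\nu+\ep\bar g|\partial f|^2,
     \label{divD}\\
  \Div E&=|E_{\alpha\bb}|^2+(N-1)(\mu-\bar\lambda)-(n-1)\bar\nu
     +\ep\big(ag-\bar g|\partial f|^2\big).\label{divE}
\end{align}
Next, $G_{\alpha,\ba}=i(f_{\alpha\ba})_0+g_{\ba}f_\alpha+gf_{\alpha\ba}$, and
$g_{\ba}f_\alpha=\bar\lambda+\mu+\bar\nu$ by \eqref{grad}. Therefore
\begin{equation}\label{divG}
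\begin{split}
  \im\Div G&=-Na_0-\im(\lambda+\nu)+(N+n)ab+2(N-1)\im\nu\\
           &=-\im(\lambda+3\nu)-\ep ab .
\end{split}
\end{equation}

Now write $W=aS+ibT$ with $S=D+E$ and $T=2E-2D-3G$, and put
\[
  \ell=-\langle S+T,\partial f\rangle=\lambda-3\mu+3\nu .
\]
By \eqref{divD} and \eqref{divE},
$\im\Div(E-D)=-\im(\lambda+3\nu)-\ep b(a+2|\partial f|^2)$. So
\eqref{divD}--\eqref{divG} yield
\begin{equation}\label{ST}
\begin{split}
  \re\Div S&=\re\ell+|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2+\ep a^2,\\
  \im\Div T&=\im\ell-\ep b\,(4|\partial f|^2-a).
\end{split}
\end{equation}
On the other hand, the product rule and \eqref{grad} give
\[
  \Div W=|S|^2-\langle T,G\rangle-\bar g\,\ell+a\Div S+ib\Div T .
\]
Take real parts and insert \eqref{ST}. The terms containing $\ell$ cancel, because
$\re(\bar g\,\ell)=a\re\ell-b\im\ell$. What remains is \eqref{id}.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{s3}

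From now on $1<q<q^*$, that is, $\ep>0$. Put
\[
  \M=|D|^2+|E|^2+|G|^2+|g|^3 .
\]
We use the following pointwise consequence of \eqref{id}, whose proof closes the
section.

\begin{lemma}\label{lem}
There is a $C^1$ vector $Y$ on $\Omega$ such that
\[
  \M\le C\re\Div Y\qquad\text{and}\qquad |Y|\le C\M^{5/6}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $s=2N+4=\frac{4q}{q-1}$ and $F=e^{2(N-1)f}\M$. Since $\M\ge a^3\ge e^{6f}$,
\begin{equation}\label{low}
  F\ge e^{sf}=(n/N)^s\,u^{2q}.
\end{equation}
As $2(N-1)=s-6>0$, Lemma \ref{lem} and \eqref{low} give
\[
  e^{2(N-1)f}|Y|\le C\,e^{(s-6)f/6}F^{5/6}\le C\,F^{1-1/s}.
\]
The rest is the usual test function argument (see \cite{MP}). Choose
$\eta\in C_c^\infty(B_{2r}(\xi_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(\xi_0)$ and
$|\partial\eta|\le C/r$. By Lemma \ref{lem}, integration by parts and H\"older's
inequality,
\begin{align*}
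  \int\eta^sF&\le C\re\int\eta^sZ_{\ba}\big(e^{2(N-1)f}Y_\alpha\big)
   \le C\int\eta^{s-1}|\partial\eta|\,F^{1-1/s}\\
  &\le C\Big(\int\eta^sF\Big)^{1-1/s}\Big(\int|\partial\eta|^s\Big)^{1/s}.
\end{align*}
Thus $\int\eta^sF\le C\int|\partial\eta|^s\le Cr^{Q-s}$, and \eqref{est} follows from
\eqref{low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
Since $a\ge|\partial f|^2$, the Cauchy--Schwarz inequality gives
$a|D_{\alpha\beta}|^2\ge|D|^2$ and $a|E_{\alpha\bb}|^2\ge|E|^2$. So \eqref{id} implies
\begin{equation}\label{ineq}
  \re\Div W\ge|G|^2+|G+D|^2+|G-E|^2+\ep\big[a^3+(4|\partial f|^2-a)b^2\big].
\end{equation}
We must remove the negative term $-\ep ab^2$ and gain a term $|b|^3$. One formula does
both. By \eqref{grad}, $b_{\ba}f_\alpha=i\bar\nu-i\bar g|\partial f|^2$, and by
\eqref{eqf}, $\Div\partial f=-Na+inb+2(N-1)|\partial f|^2$. Hence
\begin{equation}\label{corr}
  \Div(b^2\partial f)=Nb^2\big(2|\partial f|^2-a\big)
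     +ib\big(nb^2-2a|\partial f|^2+2\bar\nu\big).
\end{equation}

Let $W'=W-\frac{3\ep}{2N}\,b^2\partial f$. From \eqref{ineq} and the real part of
\eqref{corr},
\[
  \re\Div W'\ge|G|^2+|G+D|^2+|G-E|^2
    +\ep\Big[a^3+\Big(|\partial f|^2+\frac a2\Big)b^2\Big]-\frac{3\ep}{N}\,b\im\nu .
\]
Because $|\nu|\le|\partial f||G|$ and $N^2=(n+\ep)^2\ge4\ep$,
\[
  \frac{3\ep}{N}|b||\nu|\le\ep|\partial f|^2b^2+\frac{9\ep}{4N^2}|G|^2
  \le\ep|\partial f|^2b^2+\frac{9}{16}|G|^2 .
\]
Consequently, for some $c>0$,
\begin{equation}\label{Wp}
  \re\Div W'\ge c\,\big(|D|^2+|E|^2+|G|^2+a|g|^2\big).
\end{equation}

The vector $b|b|\,\partial f$ is $C^1$, and
$\Div(b|b|\,\partial f)=\operatorname{sgn}(b)\Div(b^2\partial f)$. So the imaginary
part of \eqref{corr} gives
\begin{equation}\label{b3}
\begin{split}
  \re\Div\big(-ib|b|\,\partial f\big)
   &=|b|\big(nb^2-2a|\partial f|^2+2\re\nu\big)\\
   &\ge|b|^3-2a^2|b|-2a^{1/2}|b||G|\\
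   &\ge|b|^3-2a|g|^2-|G|^2 .
\end{split}
\end{equation}
(This is a pointwise substitute for \cite[Lemma 3.1]{MO}, where the vector
$ib\,\partial f$ is used under the integral sign.) With $c$ as in \eqref{Wp}, set
\[
  Y=W'-\frac c4\,ib|b|\,\partial f .
\]
By \eqref{Wp} and \eqref{b3},
\[
  \re\Div Y\ge\frac c4\big(|D|^2+|E|^2+|G|^2+a^3+|b|^3\big)\ge\frac c8\,\M .
\]
Finally, $a$, $|b|$ and $|\partial f|^2$ are at most $|g|\le\M^{1/3}$, so
\[
  |Y|\le C|g|\big(|D|+|E|+|G|\big)+C|g|^{5/2}\le C\M^{5/6}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{s4}

We use two classical facts. The gauge satisfies $|\xi\circ\zeta|\le|\xi|+|\zeta|$
(Cygan \cite{Cy}), and a positive multiple $\Gamma$ of $|\xi|^{2-Q}$ satisfies
$-\triangle_{\HH}\Gamma=\delta_0$ (Folland \cite{Fo}).

\begin{proof}[Proof of Theorem \ref{Thm2}]
Equation \eqref{eq} is invariant under left translations and under the scaling
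$u\mapsto r^{2/(q-1)}u(rz,r^2t)$. Moreover
$B_{|\xi|}(\xi)\subset B_1(0)\setminus\{0\}$ when $0<|\xi|\le\frac12$. It is therefore
enough to show that $u(0)\le C$ for every positive solution in $B_2(0)$.

For such a solution, Theorem \ref{Thm3} bounds $u$ in $L^1(B_1(0))$, and it bounds
$u^{q-1}$ in $L^m(B_1(0))$ with $m=N+2>Q/2$. Fix $\chi\in C_c^\infty(B_1(0))$ with
$0\le\chi\le1$ and $\chi=1$ near $0$. Then $-\triangle_{\HH}(\chi\Gamma)-\delta_0$ is
a smooth function with compact support in $B_1(0)$. Test it against a translated and
dilated copy of $u$, and apply H\"older's inequality. Whenever
$B_\rho(\xi)\subset B_1(0)$, this gives
\begin{equation}\label{mean}
\begin{split}
  u(\xi)&\le C\int_{B_\rho(\xi)}|\xi^{-1}\circ\zeta|^{2-Q}u^q(\zeta)\,d\zeta
        +C\rho^{-Q}\int_{B_\rho(\xi)}u\\
   &\le C\rho^{2-Q/m}\sup_{B_\rho(\xi)}u+C\rho^{-Q}.
\end{split}
\end{equation}

Let $K$ be the maximum of $(1-|\xi|)^Qu(\xi)$ over $|\xi|\le1$, and let $\xi$ be a
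point where it is attained. Take $\rho=\theta(1-|\xi|)$ with $0<\theta\le\frac12$.
Then $u\le2^Qu(\xi)$ on $B_\rho(\xi)$, and \eqref{mean} becomes
\[
  K\le C\theta^{2-Q/m}K+C\theta^{-Q}.
\]
Choosing $\theta$ small, in terms of $n$ and $q$ only, we obtain $u(0)\le K\le C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry \& M. \'Emery, Diffusions hypercontractives, S\'eminaire de
Probabilit\'es XIX, Lecture Notes in Math. {\bf 1123}, Springer, 1985, 177--206.

\bibitem{BVV} M.-F. Bidaut-V\'eron \& L. V\'eron, Nonlinear elliptic equations on
compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math.
{\bf 106} (1991), 489--539.

\bibitem{BCC} I. Birindelli, I. Capuzzo Dolcetta \& A. Cutr\`{\i}, Liouville theorems
for semilinear equations on the Heisenberg group, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire {\bf 14} (1997), 295--308.

\bibitem{BP} I. Birindelli \& J. Prajapat, Nonlinear Liouville theorems in the
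Heisenberg group via the moving plane method, Comm. Partial Differential Equations
{\bf 24} (1999), 1875--1890.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e
du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst.
Fourier {\bf 19} (1969), 277--304.

\bibitem{CLMR} G. Catino, Y. Y. Li, D. D. Monticelli \& A. Roncoroni, A Liouville
theorem in the Heisenberg group, arXiv:2310.10469.

\bibitem{Cy} J. Cygan, Subadditivity of homogeneous norms on certain nilpotent Lie
groups, Proc. Amer. Math. Soc. {\bf 83} (1981), 69--70.

\bibitem{DEL} J. Dolbeault, M. J. Esteban \& M. Loss, Rigidity versus symmetry
breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math.
{\bf 206} (2016), 397--440.

\bibitem{FV} J. Flynn \& J. V\'etois, Liouville-type results for the CR Yamabe equation
in the Heisenberg group, preprint, 2023.

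\bibitem{Fo} G. B. Folland, A fundamental solution for a subelliptic operator, Bull.
Amer. Math. Soc. {\bf 79} (1973), 373--376.

\bibitem{GS} B. Gidas \& J. Spruck, Global and local behavior of positive solutions of
nonlinear elliptic equations, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{JL} D. Jerison \& J. M. Lee, Extremals for the Sobolev inequality on the
Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. {\bf 1} (1988), 1--13.

\bibitem{Li} J. Li, Classification of positive entire solutions of the CR Yamabe
equation on the Heisenberg group, arXiv:2608.10642.

\bibitem{MO} X.-N. Ma \& Q. Ou, A Liouville theorem for a class semilinear elliptic
equations on the Heisenberg group, Adv. Math. {\bf 413} (2023), 108851. Numbering
refers to arXiv:2011.07749.

\bibitem{MOW} X.-N. Ma, Q. Ou \& T. Wu, Jerison--Lee identities and semi-linear
subelliptic equations on CR manifolds, arXiv:2311.16428.

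\bibitem{MP} E. Mitidieri \& S. I. Pohozaev, A priori estimates and blow-up of
solutions to nonlinear partial differential equations and inequalities, Proc. Steklov
Inst. Math. {\bf 234} (2001).

\bibitem{Ob} M. Obata, The conjectures on conformal transformations of Riemannian
manifolds, J. Differential Geom. {\bf 6} (1971), 247--258.

\bibitem{PV} J. V. Prajapat \& A. S. Varghese, Symmetry and classification of solutions
to an integral equation in the Heisenberg group $\mathbb H^n$, Math. Ann. (2025).

\bibitem{Xu} L. Xu, Semi-linear Liouville theorems in the Heisenberg group via vector
field methods, J. Differential Equations {\bf 247} (2009), 2799--2820.

\end{thebibliography}
\end{document}
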